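# Natural gauge mediation from supersymmetric QCD alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of gauge mediation whose hidden sector is weakly coupled $SU(4)$ supersymmetric QCD with three flavors, with no singlets and with every coupling that its discrete symmetries allow. One dynamical scale generates supersymmetry breaking, the messenger masses, the $\mu$ term, and a superpotential of the size needed to cancel the cosmological constant.

---

A natural theory of gauge mediation [1] should obtain all of its small scales from dimensional transmutation [2]. Aharony and Seiberg [3] showed that this takes little machinery. They started from the metastable vacuum of supersymmetric QCD (SQCD) [4], coupled to messengers as in [5], and generated its mass parameters by gaugino condensation in a second gauge group, as in [6].

Their model leaves several things unexplained. It has two independent dynamical scales, and once one is fixed the other must lie in a window of about one decade. It has no $\mu$ term. Its superpotential exceeds the value that cancels the cosmological constant by about seven orders of magnitude. Finally, no symmetry can enforce its form. A symmetry which allows ${\rm Tr}\,W_\alpha^2$ and its products with $Q\tilde Q$ and $f\tilde f$ leaves both bilinears invariant. If it also allows $Q\tilde Qf\tilde f$, then it allows bare masses for the quarks and messengers.

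Later work addressed some of these points. The models of [7] obtain $\mu$ and a superpotential of the right size from one scale, using elementary singlets and a separate O'Raifeartaigh sector. The survey [8] finds that $\mu$ then typically needs a small coupling, and that more small couplings are needed if the approximate R-symmetry is broken explicitly or by supergravity. Conformal gauge mediation [9] also has one scale, but it contains singlets and is strongly coupled, so its soft masses can only be estimated.

Here we show that a single SQCD theory, with nothing added to it, can do all of this at weak coupling. Let $\Lambda$ be its scale and $M_p$ the reduced Planck mass, and define $\epsilon$ by $|\Lambda|^9=\epsilon^{13}M_p^9$. Take generic couplings of order one, subject to the single $\epsilon$-independent inequality (20). Then for small $\epsilon$ there is a metastable vacuum with the spectrum of minimal gauge mediation, in which

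$$
m_f\sim\epsilon^3M_p,\qquad \Lambda_G\sim\epsilon^4M_p,\qquad \mu\sim\epsilon^5M_p,\qquad \frac{F}{M_p}\sim\frac{\langle W\rangle}{M_p^2}\sim\epsilon^6M_p,\qquad \frac{B_\mu}{\mu}\lesssim\epsilon^6M_p. \tag{1}
$$

Here $m_f$ is the messenger mass, $F$ is the goldstino decay constant, and the soft masses are $m_{SUSY}\sim\alpha\Lambda_G/4\pi$. The one choice $\epsilon\approx10^{-3}$ makes all of these realistic. We know of no earlier model with this combination of properties.

At low energies the model has the structure proposed by Kitano [10]: a linear superpotential, a negative quartic Kähler term, a constant superpotential, and a messenger mass induced by a small tadpole. He also noted that a Planck-suppressed coupling to a meson gives a messenger Yukawa coupling of the right size. Stabilization by the curvature of a moduli space is familiar from [11], and runaways lifted by Planck-suppressed operators from [12]. What is new is that one weakly coupled vector-like theory supplies all these ingredients, and $\mu$, in the right proportions.

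The model has two sectors:

1. The hidden sector is an $SU(4)$ gauge theory with three flavors $Q_i$, $\tilde Q_i$.
2. The visible sector is the MSSM with two pairs of messengers $f$, $\tilde f$ in the ${\bf 5}+\overline{\bf 5}$.

We impose a $\mathbb Z_{13}$ R-symmetry, under which $\theta$ has charge 3 and the superpotential has charge 6:

| $\tilde Q_1$ | $\tilde Q_{2,3}$ | $Q_1$ | $Q_{2,3}$ | $f$ | $\tilde f$ | $q$ | $\bar u$ | $\bar d$ | $l$ | $\bar e$ | $H_u$ | $H_d$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 0 | 1 | 1 | 2 | 0 | 5 | 0 | 7 | 4 | 6 | 11 | 12 | 2 |

The MSSM Yukawa couplings are allowed. We also impose matter parity and baryon triality [13], and a $\mathbb Z_2$ under which only the messengers are odd. These protect the proton and prevent messenger mixing, and they do not act on the hidden sector.

The anomalies of $\mathbb Z_{13}$ with the non-Abelian groups and with gravity vanish modulo 13:

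$$
\begin{aligned}
SU(4):&\quad 24+(7-18)=13,\\
SU(3):&\quad 18+3(-6+4+1)-2=13,\\
SU(2):&\quad 12+3(-9+3)+8-2=0,\\
\text{gravity}:&\quad -63+81-44+33+16-10=13.
\end{aligned}\tag{2}
$$

The terms in the last line come from the gravitino, gauginos, hidden quarks, MSSM matter, higgsinos and messengers. As usual we do not impose the hypercharge and cubic conditions, which depend on the heavy spectrum [14].

From now on $M_p=1$. There are no baryons, so the holomorphic invariants of the quarks are generated by the mesons

$$
M_{ij}=\tilde Q_iQ_j=\begin{pmatrix}x&A^T\\ B&C\end{pmatrix}. \tag{3}
$$

The entry $x$ has charge 1, the two-component vectors $A$ and $B$ have charge 2, and the $2\times2$ matrix $C$ has charge 3. The most general superpotential is

$$
W_{\rm tree}=P_6(M)+\lambda\,x f\tilde f+P_5(M)\,H_uH_d+W_{\rm Yukawa}+\dots, \tag{4}
$$

where $P_n$ is a general polynomial of charge $n$. Letting $A$ stand for any entry of $A$ or $B$,

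$$
\begin{aligned}
P_6&\sim A^3+C^2+xAC+x^2A^2+x^3C+x^4A+x^6,\\
P_5&\sim AC+xA^2+x^2C+x^3A+x^5 .
\end{aligned}
$$

The coupling $\lambda$ is a matrix, which may differ for doublets and triplets. The dots denote operators of higher order in the visible fields, and operators whose meson factor has a charge larger by a multiple of 13. The gauge kinetic functions depend on the mesons only at charge 13. No mass term is allowed for any field.

Consider first the gauge dynamics. At large $M$ the gauge group is completely broken, and instantons add $\Lambda^9/\det M$ to the superpotential [15]. On the D-flat directions $Q^\dagger Q=\sqrt{M^\dagger M}$ and $\tilde Q\tilde Q^\dagger=\sqrt{MM^\dagger}$, so

$$
K=2\,{\rm Tr}\sqrt{M^\dagger M}. \tag{5}
$$

In our vacuum the singular values of $M$ will be of order $\epsilon^2,\epsilon^2,\epsilon^3$. Thus $SU(4)$ breaks to $SU(2)$ at the scale $\epsilon$, and $SU(2)$ is broken at $\epsilon^{3/2}$. At the scales $1$, $\epsilon$ and $\epsilon^{3/2}$, one-loop running gives $8\pi^2/g^2=13$, $4$ and $\frac32$ times $\ln(1/\epsilon)$. The theory is therefore weakly coupled throughout. Since these couplings have fixed ratios, wave function renormalization is of order one, and we absorb it in (4).

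We rephase a quark so that $\Lambda^9=-\epsilon^{13}$, and scale each meson according to its charge:

$$
x=\epsilon t,\qquad A=\epsilon^2a,\qquad B=\epsilon^2b,\qquad C=\epsilon^3c .
$$

Let $y=(a,b,c)\in\mathbb C^8$ and $D=a^T{\rm adj}(c)\,b$. Then $\det M=\epsilon^7(t\det c-D)$, and the hidden superpotential is

$$
W=\epsilon^6w(y,t)+O(\epsilon^{19}),\qquad w=\frac1{D-t\det c}+P_6(y,t). \tag{6}
$$

We need a point $y_0$ such that, at $(y,t)=(y_0,0)$,

$$
\partial_yw=0,\qquad h\equiv\partial_y^2w\ \text{ is invertible},\qquad \kappa\equiv\partial_tw\neq0. \tag{7}
$$

An example is

$$
P_6=\tfrac13(a_1^3+b_1^3)+\tfrac12\sum_{k,l}c_{kl}^2+\kappa\,t\,a_1c_{22},\qquad a=b=(1,0),\quad c={\rm diag}(0,1). \tag{8}
$$

Using $D=a_1c_{22}b_1-a_1c_{12}b_2-a_2c_{21}b_1+a_2c_{11}b_2$, one checks that this point is stationary in $y$. The Hessian splits into blocks on $(a_1,b_1,c_{22})$, $(b_2,c_{12})$, $(a_2,c_{21})$ and $c_{11}$:

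$$
h=\begin{pmatrix}4&1&1\\1&4&1\\1&1&3\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&1\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&1\end{pmatrix}\oplus(1),\qquad \det h=39 .
$$

This one example proves that (7) is generic. The conditions are algebraic, so by Chevalley's theorem the couplings for which they have a solution form a constructible set. By the implicit function theorem this set contains a neighborhood of (8). It therefore contains all couplings outside an algebraic hypersurface.

Stationarity under $(a,b,c)\to(\tau^2a,\tau^2b,\tau^3c)$ gives $6P_6=7/D$ at any solution, so

$$
w_0\equiv w(y_0,0)=\frac{13}{6D}\neq0. \tag{9}
$$

By unitary rotations among quarks of equal charge we set $a_2=b_2=0$ at $y_0$. Then $D=a_1b_1c_{22}$, and these three factors are nonzero. We define $\rho=|a_1|+|b_1|$.

We now show that every solution of (7) gives a local minimum of the supergravity potential. Write $dW={\rm Tr}(G\,dM)$. Evaluating the potential of canonical quarks on the D-flat directions gives

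$$
V=e^K\Big[{\rm Tr}\big(G^\dagger G\sqrt{MM^\dagger}\big)+{\rm Tr}\big(GG^\dagger\sqrt{M^\dagger M}\big)+4\,{\rm Re}\big(\overline W\,{\rm Tr}\,GM\big)+(K-3)|W|^2\Big].
$$

The superpotential varies when $x$ changes by $\epsilon$, but the metric varies when $x$ changes by only $\epsilon^2$. This is why the curvature can stabilize $x$. Accordingly we set

$$
t=\epsilon z,\qquad M=\epsilon^2m,\qquad m=\begin{pmatrix}z&a^T\\ b&\epsilon c\end{pmatrix},\qquad G=\epsilon^5\gamma .
$$

The entries of $\gamma$ are $w_t$ and eight others, which we call $p$:

$$
p_a=w_a/\epsilon,\qquad p_b=w_b/\epsilon,\qquad p_c=w_c/\epsilon^2 .
$$

With $S=\sqrt{mm^\dagger}$ and $S'=\sqrt{m^\dagger m}$, the rescaled potential $U=V/\epsilon^{12}$ is

$$
U=e^K\Big[{\rm Tr}(\gamma^\dagger\gamma S)+{\rm Tr}(\gamma\gamma^\dagger S')+4\,{\rm Re}\big(\bar w\,(tw_t+y\cdot w_y)\big)+(K-3)|w|^2\Big], \tag{10}
$$

where $K=O(\epsilon^2)$. Because $h$ is invertible, we can use $(z,p)$ as coordinates in place of $(z,y)$:

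$$
y=y_0+h^{-1}(w_y-t\,r)+\dots,\qquad r\equiv\partial_y\partial_tw(y_0,0). \tag{11}
$$

For bounded $z$ and $p$ we have $y-y_0=O(\epsilon)$.

One direction needs care. At $\epsilon=0$ the matrix $m$ has rank two, and its third row and column vanish. Nearby, $S$ is the sum of a rank-two part and $\sigma_3$ times a projector, where $\sigma_3$ is the smallest singular value. The rank-two part and the projector are real analytic in $m$, and

$$
\sigma_3=\frac{|\det m|}{\sigma_1\sigma_2}=\frac{\epsilon\,|D-t\det c|}{\sigma_1\sigma_2}
$$

is $\epsilon$ times an analytic function. The rank-two part is nonnegative, so its $33$ entry has no linear term. Hence

$$
S_{33}=\epsilon|c_{22}|+O(\epsilon^2),\qquad S_{13},\,S_{23}=O(\epsilon),
$$

and the same holds for $S'$.

We therefore put $\eta=\sqrt\epsilon$ and $\gamma_{33}=\tilde p/\eta$, and use $\tilde p$ in place of $\gamma_{33}$. In these coordinates $U$ is real analytic in all its arguments, including $\eta$ at $\eta=0$. It is also invariant under $(\eta,\tilde p)\to(-\eta,-\tilde p)$.

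At $\eta=0$, $U+3|w_0|^2$ is a sum of three decoupled positive forms. The first is $2|c_{22}||\tilde p|^2$. The second involves only the mixed entries $\gamma_{13},\gamma_{23},\gamma_{31},\gamma_{32}$, and is minimized when they vanish. The third is $k^{I\bar J}\gamma_I\bar\gamma_{\bar J}$, where $I$ runs over the upper $2\times2$ block $n$ of $m$. Here $k^{I\bar J}$ is the inverse metric of the two-flavor Kähler potential

$$
k=2\,{\rm Tr}\sqrt{n^\dagger n}=2\sqrt{{\rm Tr}\,n^\dagger n+2|\det n|},\qquad n=\begin{pmatrix}z&a_1\\ b_1&\epsilon c_{11}\end{pmatrix}. \tag{12}
$$

At fixed $\gamma_z=\kappa$ this form has the minimum $|\kappa|^2/k_{z\bar z}$, attained at

$$
\gamma_I=\kappa\,k_{I\bar z}/k_{z\bar z}. \tag{13}
$$

We call the locus of these minima the valley. At $\epsilon=0$ we have $k=2\sqrt{\rho^2+|z|^2}$, so along the valley

$$
U+3|w_0|^2=|\kappa|^2\,\frac{(\rho^2+|z|^2)^{3/2}}{\rho^2+\frac12|z|^2}=\rho|\kappa|^2+\frac{|\kappa|^2}{\rho}|z|^2+O(|z|^4). \tag{14}
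$$

The quadratic term is positive for all values of the couplings. Thus $U$ has a nondegenerate minimum at $z=p=\tilde p=0$ when $\eta=0$, and by the implicit function theorem the minimum persists for small $\eta$. The symmetry in $\eta$ implies $z=O(\epsilon)$ and $\tilde p=O(\eta)$ there. Supersymmetry is broken by

$$
|F^x|\simeq\epsilon^7\rho|\kappa|,\qquad F\simeq\epsilon^6\sqrt\rho\,|\kappa|. \tag{15}
$$

The scalar $x$ has mass $|\kappa|\epsilon^5$. The other eight mesons have masses of order $\epsilon^4$ or larger, since their mass matrix is $\epsilon^6h$ and their kinetic terms are at most of order $\epsilon^2$.

The messenger mass comes from $\langle x\rangle$, so we need the tadpole for $z$. The term of order $\eta$ in $U$ is bilinear in $\tilde p$ and the mixed entries, so it vanishes on the valley together with its gradient. It is then enough to evaluate the term of order $\epsilon$ on the valley, to first order in $z$.

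Equation (13) gives $p_{a_1}=-\kappa z\,\partial_{a_1}\ln\rho$, and likewise for $b_1$. Then (11) becomes

$$
\delta y=-\epsilon z\,h^{-1}s,\qquad s\equiv r+\kappa\,\partial_y\ln\rho .
$$

On the valley the vector $k^{I\bar J}\bar\gamma_{\bar J}$ points along $z$. The first-order change of the two traces in (10) is therefore the change of $|w_t|^2/k_{z\bar z}$. The entries of $m$ outside $n$ affect it only at second order. There are three contributions to $U$:

- The shifts $\delta w_t=\epsilon zw_{tt}+r\cdot\delta y$ and $\delta\ln\rho=2\,{\rm Re}(\delta y\cdot\partial_y\ln\rho)$ give $2\epsilon\rho\,{\rm Re}\big[\bar\kappa z\,(w_{tt}-s\cdot h^{-1}s)\big]$.
- The entry $\epsilon c_{11}$ in (12) replaces $z$ by $z-\epsilon\bar\nu$ in $k$, where $\nu=c_{11}|a_1b_1|/(a_1b_1)$. This gives $-2\epsilon|\kappa|^2\,{\rm Re}(\nu z)/\rho$.
- In the supergravity terms, $tw_t=\epsilon\kappa z$, $\ y\cdot w_y=-\frac12\epsilon\kappa z$ and $w=w_0+\epsilon\kappa z$. These give $(4-2-6)\,\epsilon\,{\rm Re}(\bar w_0\kappa z)$.

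Adding them to (14), the minimum lies at $z=\epsilon\xi+O(\epsilon^2)$, with

$$
\bar\xi=\frac{2\rho\,\bar w_0}{\bar\kappa}+\nu-\frac{\rho^2}{\kappa}\big(w_{tt}-s\cdot h^{-1}s\big). \tag{16}
$$

The first term is the gravitational shift of [10]. The couplings $x^2A^2$ enter (16) only through $w_{tt}$, so $\xi$ is generically nonzero and of order one. Hence $\langle x\rangle\sim\epsilon^3$.

Next we consider corrections to (5). The quadratic Kähler terms can be made canonical by redefinitions that preserve the form of (4). Planck-suppressed terms are of relative order $\epsilon^2$, so they do not affect (14) or (16).

Gauge loops are of relative order $g^2/16\pi^2$, which vanishes as $\epsilon\to0$. They preserve the $U(3)\times U(3)$ flavor symmetry, so they depend only on the singular values of $m$. At $\epsilon=0$ these depend on $z$ only through $|z|^2$, since $(\sigma_1+\sigma_2)^2=\rho^2+|z|^2$ and $\sigma_1\sigma_2=|a_1b_1|$. Gauge loops therefore make small relative changes in the coefficients of (14) and (16), but cannot generate a larger tadpole.

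Messenger loops must be kept. Let $L=\sum_i|\lambda_i|^2$, summed over the ten Dirac messengers. At one loop [10],

$$
\delta K=-\frac{L}{16\pi^2}|x|^2\ln|x|^2 , \tag{17}
$$

and the potential changes by $-|F^x|^2\,\delta K_{x\bar x}$. In terms of $\zeta=x/\epsilon^3$, the potential near the minimum becomes

$$
V={\rm const}+\epsilon^{14}\,\frac{|\kappa|^2}{\rho}\Big(|\zeta-\xi|^2+\chi\ln|\zeta|^2\Big),\qquad \chi=\frac{\rho^3L}{16\pi^2}. \tag{18}
$$

It has a nondegenerate minimum at

$$
\zeta=\frac\xi2\Big(1+\sqrt{1-4\chi/|\xi|^2}\Big), \tag{19}
$$

provided that

$$
L<\frac{4\pi^2|\xi|^2}{\rho^3}. \tag{20}
$$

This is the only inequality that the generic couplings must obey, and the factor $4\pi^2$ makes it a mild one.

The messengers couple to the single superfield $x$, so they give minimal gauge mediation with two flavors:

$$
m_{f_i}=|\lambda_i\zeta|\,\epsilon^3,\qquad \Lambda_G=\Big|\frac{F^x}{x}\Big|=\frac{\rho|\kappa|}{|\zeta|}\,\epsilon^4. \tag{21}
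$$

The scale $\Lambda_G$ is the same for doublets and triplets, whatever $\lambda$ is.

The Higgs coupling in (4) gives

$$
\mu=\epsilon^5P_5(y_0,0), \tag{22}
$$

which is generically nonzero because it contains $a_1c_{22}$. The power of $\epsilon$ is fixed by the anomalies. With $N$ messenger pairs, and with $H_uH_d$ of charge $6-j$ so that $\mu\sim\epsilon^j$, the Yukawa couplings imply that the $SU(3)$ anomaly is $3j-N$. For $N=2$ it vanishes only if $j\equiv5$ modulo 13.

To bound $B_\mu$ we need the remaining auxiliary fields. Up to the supergravity term $2M\overline W$, they are $\epsilon^7$ times the derivatives of the traces in (10) with respect to $\gamma$. All other dependence of $U$ on $p_{a,b}$ comes with a factor $\epsilon$, and on $p_c$ with a factor $\epsilon^2$. Since $\gamma$ is bounded at the minimum, stationarity in $p$ gives

$$
F^A,\,F^B=O(\epsilon^8),\qquad F^C=O(\epsilon^9).
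$$

Together with (15), this says that $F^y$ and $F^t$ are $O(\epsilon^6)$. Therefore $B_\mu/\mu=O(\epsilon^6)$ at the messenger scale, and the usual excess of $B_\mu$ does not arise. The Kähler term $x^\dagger H_uH_d$ is allowed, but it shifts $\mu$ only by $O(\epsilon^7)$.

The gravitino mass and vacuum energy are

$$
m_{3/2}\simeq|w_0|\,\epsilon^6,\qquad V\simeq\epsilon^{12}\big(\rho|\kappa|^2-3|w_0|^2\big). \tag{23}
$$

The two terms in $V$ have the same order, and $w_0\ne0$ by (9). The couplings $xAC$ change $\kappa$ without changing $y_0$, $\rho$ or $w_0$. The cosmological constant can thus be cancelled by tuning one coupling of order one, with no new scale. This completes the derivation of (1).

It was observed in [8] that $\langle W\rangle\sim FM_p$ tends to make the goldstino multiplet neutral. Its coupling to the messengers is then accompanied by a large mass term. Here the canonical goldstino multiplet is the ratio of $x$ to a quark expectation value, and only $x$ can appear in the superpotential. A competing mass term would need a polynomial of charge 1 in $A$, $B$ and $C$, and the first one is of order $\epsilon^{14}$.

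There is no continuous R-symmetry, so supersymmetric vacua are expected [16]. The nearest states of lower energy lie toward $x=0$, where the messengers condense, and at other solutions of (7). In canonical normalization they are at a distance $\Delta\phi\gtrsim\epsilon^2$, and they are lower by $\Delta V\lesssim\epsilon^{12}$. The standard estimate of the bounce action [17] gives

$$
S_{\rm bounce}\gtrsim\frac{(\Delta\phi)^4}{\Delta V}\sim\epsilon^{-4}. \tag{24}
$$

The other two requirements of [3] are that the messengers not be tachyonic and that gauge mediation dominate over gravity mediation. They read

$$
\frac{\Lambda_G}{m_f}\sim\epsilon\ll1,\qquad \frac{m_{3/2}}{m_{SUSY}}\sim\frac{4\pi}{\alpha}\,\epsilon^2\ll1. \tag{25}
$$

All three conditions improve as $\epsilon$ decreases, so there is no window to be hit.

For a numerical illustration we return to (8), with real $\kappa$. Here $\rho=2$, $w_0=13/6$ and $\nu=w_{tt}=0$. The vector $s$ equals $\kappa(\frac54,\frac14,1)$ on the first block of $h$, equals 1 along $c_{11}$, and vanishes otherwise. Then $s\cdot h^{-1}s=1+\frac{181}{312}\kappa^2$, and

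$$
\xi=\frac{38}{3\kappa}+\frac{181\,\kappa}{78}.
$$

A vanishing vacuum energy requires $\kappa=\frac{13}6\sqrt{3/2}\approx2.65$, so $\xi\approx10.9$. The bound (20) becomes $L<590$, while $\lambda_i=1$ gives $L=10$. With $\epsilon=10^{-3}$ and $M_p=2.4\times10^{18}$ GeV we find $|\Lambda|\approx10^{14}$ GeV and

$$
m_f\approx3\times10^{10}\ {\rm GeV},\qquad \Lambda_G\approx1.2\times10^6\ {\rm GeV},\qquad \mu\approx2.4\,P_5\ {\rm TeV},\qquad m_{3/2}\approx5\ {\rm GeV}. \tag{26}
$$

The squarks and gluino are of order 10 TeV, the range in which minimal gauge mediation accommodates the observed Higgs mass [18]. The first ratio in (25) is below $10^{-4}$, the second is about $10^{-3}$, and the estimate (24) is $10^{12}$.

The values in (26) are leading-order numbers, and we have not fitted the MSSM spectrum. The agreement of $\mu$ with $m_{SUSY}$ is numerical rather than parametric: it holds because the value of $\epsilon$ fixed by $\Lambda_G$ is comparable to $\alpha/4\pi$. As in other models with heavy stops, the electroweak scale must be tuned, and so must the cosmological constant. We have not addressed the Yukawa hierarchy, neutrino masses or cosmology. Apart from these, the only small input is the $SU(4)$ gauge coupling at the Planck scale, $g^2/4\pi\approx1/14$.
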